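\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{\Large\textbf{BAR CHARTS AND SMALL SETS IN UNION-CLOSED FAMILIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this note is to give a simple proof of a theorem of Ellis, Ivan and Leader: a union-closed family can have a unique smallest set, of size $k$, each of whose elements lies in only a fraction $(1+o(1))\frac{\log_2 k}{2k}$ of the members. Our family is generated by certain bar charts in a $k\times k$ grid, together with the top row. The frequencies follow from symmetry, without enumerating the family. As a by-product, the size of the ground-set drops from exponential in $k$ to $k^2$.
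\end{abstract}

\section{Introduction}

A family $\F$ of subsets of a finite set is \emph{union-closed} if $A\cup B\in\F$ whenever $A,B\in\F$. For $\F\neq\emptyset$, the \emph{frequency} of a point $x$ is $\gamma_x=|\{A\in\F: x\in A\}|/|\F|$. Frankl's Union-Closed Conjecture asserts that every union-closed family with a nonempty member has a point of frequency at least $1/2$. Gilmer \cite{gilmer} proved this with $1/100$ in place of $1/2$, and his constant has since been raised above $0.38$ (see for example \cite{ahs}). The earlier history is surveyed by Bruhn and Schaudt \cite{bs}.

An obvious place to look for a frequent point is a smallest member of the family. A member of size 1 or 2 always contains a point of frequency at least $1/2$, but an example of Sarvate and Renaud (see \cite{bs}) shows that a member of size 3 need not. Ellis, Ivan and Leader \cite{eil} showed that the unique smallest member can have size $k$ while each of its elements has frequency $(1+o(1))\frac{\log k}{2k}$. We give a simpler proof of their theorem, in the following explicit form.

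\begin{theorem}\label{thm:main}
For every positive integer $k$, there is a union-closed family of subsets of a $k^2$-element set which has a unique smallest member $S$, with $|S|=k$, and in which
$$\frac{\log k}{2k}\leq\gamma_x\leq\frac{\log k+5}{2k}\qquad\text{for all }x\in S.$$
\end{theorem}

\noindent (Throughout, $\log$ means $\log_2$, we write $[k]=\{1,\ldots,k\}$, and asymptotic notation refers to $k\to\infty$.)

The lower bound is unavoidable. Let $kc_k$ be the least average size of a member of a union-closed family with union $[k]$. W\'ojcik \cite{wojcik} proved that the elements of any $k$-element member of a union-closed family have average frequency at least $c_k$, and Balla \cite{balla} proved that $c_k\geq\frac{\log k}{2k}$. According to \cite{balla}, which is our source for W\'ojcik's results, W\'ojcik also found for each $\epsilon>0$ a family with a $k$-element member (not required to be smallest) all of whose elements have frequency below $c_k+\epsilon$.

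As in \cite{eil}, most of our sets come in groups of $2^t$, where $t$ is about $\log k$, and the sets in a group all have the same union with $S$. This idea goes back to W\'ojcik's family consisting of $[k]$ and all subsets of $[t]$. In \cite{eil} the groups are arranged using a design with prescribed intersection sizes. The members of the family, and those containing a given point, are then counted by binomial sums. Finally, the size of the design is sent to infinity, so as to outweigh about $2^k$ unwanted unions; this needs exponentially many points, as each point of the design supplies only about $k$ sets. Our family is different, and its analysis uses no design, enumeration or limit.

Instead, we require each set to have at least $t$ `tall' columns, and observe that few sets have a given tall column to spare. Related ideas appear in constructions of Ellis \cite{ellis} and of Wang \cite{wang} for other problems: there, most members contain exactly one of several disjoint blocks. Wang attributes this block-counting idea to Kahn.

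The proof, in Section 2, uses no outside results. We finish with a question about the size of the ground-set.

\section{Proof of main result}

A \emph{bar chart} is a subset of the grid $[k]^2$ of the form $\{(i,j): j\leq h_i\}$, where $h_1,\ldots,h_k\in[k]$. We call $h_i$ the \emph{height} of column $i$, and say that the column is \emph{tall} if its height is $k-1$ or $k$. To \emph{switch} a tall column is to change its height from one of these two values to the other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.35]
\foreach \i/\h in {1/3,2/7,3/1,4/5,5/8,6/2,7/7,8/4}
  \fill[gray!45] (\i-1,0) rectangle (\i,\h);
\draw[gray] (0,0) grid (8,8);
\draw[very thick] (0,7) rectangle (8,8);
\node[right] at (8,7.5) {$S$};
\end{tikzpicture}
\caption{A bar chart with three tall columns, and the top row $S$.}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=[k]\times\{k\}$ be the top row. For $k\leq2$ the family $\{S\}$ will do, so assume that $k\geq3$. Let $\G$ be the family of bar charts with at least $t=\lceil\log k\rceil$ tall columns, and put
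\begin{equation}\label{eq:F}
\F=\G\cup\{A\cup S: A\in\G\}\cup\{S\}.
\end{equation}
The union of two bar charts takes the greater height in each column, so $\G$ is union-closed, and hence so is $\F$. Every member of $\G$ properly contains the bottom row, so $S$ is the unique smallest member of $\F$.

Fix $x=(i,k)\in S$. Among the bar charts with exactly $r$ tall columns, a fraction $r/k$ have column $i$ tall, by symmetry. Switching column $i$ shows that half of these contain $x$. Thus the frequency of $x$ in $\G$ is at least $t/(2k)$, and the charts with exactly $t$ tall columns contribute at most $t/(2k)$ to it.

If a chart contains $x$ and has more than $t$ tall columns, then it stays in $\G$ when we reset $h_i$ to any of the $k$ possible values. No member of $\G$ arises twice in this way, since the original chart had $h_i=k$. So there are at most $|\G|/k$ such charts, and the frequency of $x$ in $\G$ is at most $t/(2k)+1/k$.

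Finally, switching tall columns of $A$ does not change $A\cup S$, so each set $A\cup S$ comes from at least $2^t\geq k$ members $A$ of $\G$. Hence there are at most $|\G|/k$ such sets. One of them, the whole grid, is already in $\G$, so even counting $S$ we have $|\F\setminus\G|\leq|\G|/k$. All the sets in $\F\setminus\G$ contain $x$, so passing from $\G$ to $\F$ raises the frequency of $x$ by an amount between $0$ and $1/k$. Therefore
$$\frac{t}{2k}\leq\gamma_x\leq\frac{t}{2k}+\frac{2}{k},$$
and the theorem follows since $\log k\leq t\leq\log k+1$.
\end{proof}

\section{An open problem}

The grid was chosen for simplicity, and one may ask how many points are really needed. Here we keep only the upper bound on the frequencies.

\begin{question}
What is the infimum of the constants $C$ for which, for all large $k$, there is a union-closed family on at most $Ck$ points whose unique smallest member has size $k$ and contains only points of frequency at most $(1+o(1))\frac{\log k}{2k}$?
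\end{question}

The answer is at least 2. Indeed, by averaging, some member of such a family meets the smallest member in only $O(\log k)$ points, and each of these two sets has size at least $k$.

The answer is at most 4, as one sees by applying the argument of Section 2 to blocks like those of Wang \cite{wang}. Let $t=\lceil\log k\rceil$ and $m=\lfloor k/t\rfloor$. The ground-set is the disjoint union of two $k$-element sets $S,Z$ and of $2t$-element sets $Y_1,\ldots,Y_m$. Choose disjoint $t$-element subsets $B_1,\ldots,B_m$ of $S$, and for a set $A$ write $J(A)=\{j: Y_j\subseteq A\}$. Let $\G$ consist of the sets $A$ with
$$Z\subseteq A,\qquad J(A)\neq\emptyset,\qquad A\cap S\subseteq\bigcup_{j\in J(A)}B_j.$$
The family $\F$ given by (\ref{eq:F}) is union-closed, with unique smallest member $S$.

A point $x\in B_j$ lies in a fraction $1/(2m)$ of the sets $A\in\G$ with $|J(A)|=1$. If instead $x\in A\in\G$ and $|J(A)|\geq2$, then deleting $B_j$ and an arbitrary subset of $Y_j$ from $A$ gives $2^{2t}$ members of $\G$. Each member arises from at most $2^t$ such sets $A$, so there are at most $|\G|/2^t\leq|\G|/k$ of them. Points of $S$ outside all the $B_j$ lie in no member of $\G$. As before, each set $A\cup S$ comes from at least $2^t$ members of $\G$, so $|\F\setminus\G|\leq|\G|/k+1\leq2|\G|/k$. Hence every $x\in S$ has
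$$\gamma_x\leq\frac{1}{2m}+\frac3k=(1+o(1))\frac{\log k}{2k}.$$

\end{document}
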